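\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{ucor}[utheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Functions that operate on Fourier algebras]{Functions that operate
on the Fourier algebra\\of a discrete group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analytic functions operate on absolutely convergent Fourier series, by the
theorem of Wiener and L\'evy. Helson, Kahane, Katznelson and Rudin
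[\textit{Acta Math.} 1959] proved the converse for the Fourier algebra $A(G)$ of
every infinite abelian group. Extensions to nonabelian discrete groups have
needed large abelian subgroups or finite-dimensional representations.

We determine exactly which discrete groups satisfy the converse. Every function
that operates on $A(G)$ is analytic near the origin if and only if there are
$c>0$ and arbitrarily large finite sets $S\subseteq G$ with
$\|\sum_{s\in S}\lambda(s)\|\geq c|S|$, where $\lambda$ is the regular
representation. If this condition fails, then every function that vanishes fast
enough at the origin operates, continuous or not. In particular, the converse
holds for every infinite amenable group.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about an algebra of functions is which maps $F$ can be composed
with its members without leaving the algebra. Such maps are said to
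\emph{operate}. For positive definite functions the question was studied by
Schoenberg \cite{Schoenberg}, Rudin \cite{Rudin} and Herz \cite{Herz}. This paper
concerns the linear span of the finitely supported positive definite functions on
a discrete group $G$, completed in its natural norm. This is the Fourier algebra
$A(G)$. For $G=\Z$ it consists of the sequences of Fourier coefficients of
integrable functions on the circle.

The theorem of Wiener and L\'evy says that analytic functions operate. Its
converse for abelian groups reads as follows in the discrete case.

\begin{theorem}[Helson--Kahane--Katznelson--Rudin \cite{HKKR}]\label{HKKR}
Let $G$ be an infinite discrete abelian group, $I\subseteq\R$ an open interval
containing $0$, and $F:I\to\C$. The following are equivalent:
\begin{itemize}
\item[1.] $F\circ f\in A(G)$ for all $f\in A(G)$ with values in $I$.
\item[2.] $F(0)=0$, and $F$ is real-analytic in a neighbourhood of $0$.
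\end{itemize}
\end{theorem}

Eymard \cite{Eymard} defined $A(G)$ for every locally compact group, which raised
the problem of extending Theorem~\ref{HKKR} to nonabelian groups. Dunkl
\cite{Dunkl} treated compact groups with an infinite abelian subgroup, and Rider
\cite{Rider} treated all infinite compact groups. A nondiscrete locally compact
group has a closed subgroup that is either infinite and compact or isomorphic to
$\R$, so the discrete groups are the ones that remain. For these, the classical
argument still works when $G$ has arbitrarily large abelian subgroups. The closest
earlier result that we know is that of De~Michele and Soardi \cite{DMS}, who
treated discrete amenable groups under an additional hypothesis on the almost
periodic compactification.

These methods build test functions from characters or from finite-dimensional
representations. An infinite group need not have any useful supply of either, and
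to our knowledge the problem has remained open even for amenable groups. Here we
solve it for all discrete groups: Theorem~\ref{HKKR} holds for $G$ precisely when
a condition on the norms $\|\sum_{s\in S}\lambda(s)\|$ holds.

The proof replaces characters by functions that decay geometrically along words
in a long list of group elements. We show that such functions force analyticity.
We then show that if they do not exist, any large set that nearly fixes a vector
can be improved repeatedly until it lies in a finite subgroup.

Several ingredients have antecedents. Positive elements of the spectrum of the
Fourier--Stieltjes algebra were studied by Walter \cite{Walter}, and the operator
$V^*V$ in Lemma~\ref{Lramsey} is an element of this kind. Averaging over many
vectors to make the diagonal terms negligible goes back to Schoenberg
\cite{Schoenberg}. Transforms of moment sequences with few atoms are used to
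prove analyticity, under positivity hypotheses, in \cite{BGKP}. Moving a base
point to reduce its displacement is a device from the study of property~(T); see
Shalom \cite{Shalom}. The one deep input is the structure theorem for approximate
groups of Breuillard, Green and Tao \cite{BGT}, which builds on the work of
Hrushovski \cite{Hrushovski}.

Section~\ref{Smain} fixes notation and states the results.
Sections~\ref{SA}, \ref{SB} and \ref{SC} prove the three main theorems in turn.

\section{Main Results over Real and Complex Domains}\label{Smain}

Throughout, $G$ is a discrete group with identity $e$, and $\lambda$ is its left
regular representation on $\ell^2(G)$. For finitely supported $x:G\to\C$ put
$\lambda(x):=\sum_g x(g)\lambda(g)$. The Fourier algebra $A(G)$ consists of the
functions $g\mapsto\langle\lambda(g)\xi,\zeta\rangle$ with
$\xi,\zeta\in\ell^2(G)$. Its norm is
\begin{equation}\label{Edual}
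\|f\|=\sup\Big\{\Big|\sum_g f(g)x(g)\Big| : x \text{ finitely supported},\
\|\lambda(x)\|\leq1\Big\}.
\end{equation}
We use the following standard facts from \cite{Eymard}.
\begin{itemize}
\item $A(G)$ is a Banach algebra under pointwise operations. Translations and
complex conjugation are isometries.
\item The finitely supported functions are dense, and
$\|f\|_\infty\leq\|f\|\leq\|f\|_{\ell^1}$.
\item A positive definite $u\in A(G)$ has the form
$\langle\lambda(\cdot)\xi,\xi\rangle$, and $\|u\|=u(e)$.
\end{itemize}

\begin{defn}
Let $\K=\R$ or $\C$, and let $I\subseteq\K$ be an open neighbourhood of $0$. A
function $F:I\to\C$ \emph{operates on} $A(G)$ if $F\circ f\in A(G)$ for every
$f\in A(G)$ with values in $I$.
\end{defn}

We assume no regularity of $F$. When $\K=\C$, real-analytic means analytic in the
two real coordinates. The problem is the following.

\begin{question}\label{Q}
For which infinite discrete groups $G$ is every function that operates on $A(G)$
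real-analytic in a neighbourhood of $0$?
\end{question}

\begin{remark}\label{Reasy}
If $G$ is infinite and $F$ operates, then $F(0)=0$, as one sees by taking $f=0$.
Conversely, suppose that $F(0)=0$ and that $F$ is real-analytic near $0$. Given
$f$, write $f=f_1+f_2$ with $\K$-valued summands, $f_1$ finitely supported and
$\|f_2\|$ small. Then $F\circ f_2$ is a norm convergent power series in $f_2$ and
$\overline{f_2}$, and it differs from $F\circ f$ at finitely many points. So $F$
operates.
\end{remark}

Two notions enter the answer.

\begin{defn}\label{Dchain}
Let $G$ be an infinite discrete group.
\begin{itemize}
\item[1.] Define
\[
\kappa(G):=\lim_{N\to\infty}\ \sup_{N\leq|S|<\infty}
\frac{\|\lambda(\one_S)\|}{|S|}\in[0,1],
\]
where $S$ runs over subsets of $G$.
\item[2.] For $n\geq1$, an \emph{$n$-word} in $s_1,\dots,s_m\in G$ is a product
\[
s_{i_1}^{-1}s_{i_2}\,s_{i_3}^{-1}s_{i_4}\cdots s_{i_{2n-1}}^{-1}s_{i_{2n}}
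\]
in which the $2n$ indices are distinct.
\item[3.] Let $0<b<1$. We say that $G$ \emph{has $b$-chains} if, for all $m\geq2$
and $\epsilon>0$, there are $s_1,\dots,s_m\in G$ and a real-valued $u\in A(G)$
with $\|u\|\leq1$, such that
\[
|u(w)-b^n|<\epsilon\qquad\text{for all $n\geq1$ and all $n$-words $w$ in }
s_1,\dots,s_m.
\]
We say that $G$ \emph{has chains} if it has $b$-chains for some $b\in(0,1)$.
\end{itemize}
\end{defn}

By density, $u$ can be taken finitely supported. Our first theorem is the analytic
part of the argument.

\begin{utheorem}\label{TA}
Let $G$ be an infinite discrete group that has chains. If $F:I\to\C$ operates on
$A(G)$, then $F$ is real-analytic in a neighbourhood of $0$.
\end{utheorem}

The classical proof studies $F(a+f)$ as a function of the constant $a$. In a
nonamenable group, functions that equal $1$ on large finite sets need not have
bounded norm, so constants are not available. The proof of Theorem~\ref{TA} does
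not use them.

The second theorem is the group-theoretic part.

\begin{utheorem}\label{TB}
Let $G$ be an infinite discrete group. If $\kappa(G)>0$, then $G$ has chains.
\end{utheorem}

In the remaining case, operating functions have no regularity at all.

\begin{utheorem}\label{TC}
Let $G$ be an infinite discrete group with $\kappa(G)=0$. There is a function
$\omega:(0,1]\to(0,\infty)$, bounded below on compact sets, with the following
property. If $F(0)=0$ and $|F(y)|\leq\omega(|y|)$ for all sufficiently small
$y\neq0$, then $F$ operates on $A(G)$.
\end{utheorem}

Together these theorems answer Question~\ref{Q}; see also Table~\ref{Table}.

\begin{ucor}\label{CD}
Let $G$ be an infinite discrete group, and let $I$ be an open neighbourhood of $0$
in $\R$ or $\C$. The following are equivalent:
\begin{itemize}
\item[1.] The functions $F:I\to\C$ that operate on $A(G)$ are exactly those that
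vanish at $0$ and are real-analytic near $0$.
\item[2.] Every function $F:I\to\C$ that operates on $A(G)$ is continuous in some
neighbourhood of $0$.
\item[3.] $\kappa(G)>0$.
\item[4.] $G$ has chains.
\end{itemize}
These conditions hold whenever $G$ has an infinite amenable subgroup, and in
particular whenever $G$ is amenable.
\end{ucor}

\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & $\kappa(G)>0$ & $\kappa(G)=0$\\
\hline
Chains & exist & do not exist\\
Operating functions & are analytic near $0$ & include all sufficiently flat $F$\\
Infinite amenable subgroups & may occur & do not occur\\
\hline
\end{tabular}
\medskip
\caption{The two alternatives for an infinite discrete group.}\label{Table}
\end{table}

\section{Proof of Theorem~\ref{TA}}\label{SA}

In this section $G$ is infinite and has $b$-chains, and $F$ operates on $A(G)$. We
begin with a bound on a small ball. The argument is the usual one of adding
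disjoint translates.

\begin{lemma}\label{Lbound}
There are $\rho,M>0$ such that $\{y\in\K:|y|<\rho\}\subseteq I$, and
$\|F\circ f\|\leq M$ for all finitely supported $f:G\to\K$ with $\|f\|<\rho$. In
particular, $|F(y)|\leq M$ for $|y|<\rho$.
\end{lemma}

\begin{proof}
Choose $\rho_0$ with $\{|y|<\rho_0\}\subseteq I$, and suppose that the lemma is
false. By \eqref{Edual}, for each $k\geq1$ there are finitely supported
$f_k:G\to\K$ and $x_k:G\to\C$ with
\[
\|f_k\|<2^{-k}\rho_0,\qquad\|\lambda(x_k)\|\leq1,\qquad
\Big|\sum_gF(f_k(g))x_k(g)\Big|>k.
\]
Let $E_k$ be the union of the supports of $f_k$ and $x_k$. Since $G$ is infinite,
we can choose $g_k\in G$ so that the sets $g_kE_k$ are pairwise disjoint. The
function $f:=\sum_kf_k(g_k^{-1}\,\cdot)$ belongs to $A(G)$, takes values in $I$,
and agrees with $f_k(g_k^{-1}\,\cdot)$ on $g_kE_k$. Testing $F\circ f$ against
$x_k(g_k^{-1}\,\cdot)$ gives $\|F\circ f\|>k$ for all $k$, a contradiction. The
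last assertion follows by taking $f=y\one_{\{e\}}$.
\end{proof}

Let $\mathcal P$ be the set of polynomials $P\in\K[t]$ with $P(0)=0$ and
$|P|_1<\rho$, where $|P|_1$ is the sum of the moduli of the coefficients. Note
that $|P(b^n)|<b\rho$ for $P\in\mathcal P$ and $n\geq1$. The next lemma is the
only place in this section where chains are used.

\begin{lemma}\label{Lmoment}
For every $P\in\mathcal P$ and every complex polynomial
$p(t)=\sum_{n=1}^Dp_nt^n$,
\begin{equation}\label{Emoment}
\Big|\sum_{n=1}^Dp_nF(P(b^n))\Big|\leq M\max_{0\leq t\leq1}|p(t)|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $m\geq2D$. Take $s_1,\dots,s_m$ and a finitely supported $u$ as in
Definition~\ref{Dchain}, with $\epsilon$ to be chosen. Let $W_n$ be the set of
$n$-words. For small $\epsilon$ the sets $W_1,\dots,W_D$ are pairwise disjoint,
since the numbers $b,\dots,b^D$ are distinct. Define
\[
f(g):=\begin{cases}P(b^n)&\text{if $g\in W_n$ for some $n\leq D$},\\
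P(u(g))&\text{otherwise}.\end{cases}
\]
We have $\|P\circ u\|\leq|P|_1<\rho$. The function $f-P\circ u$ is supported on at
most $Dm^{2D}$ points, and its values are $O_P(\epsilon)$. So $\|f\|<\rho$ once
$\epsilon$ is small enough, and then $\|F\circ f\|\leq M$.

Let $\mu$ be the law of $s_i^{-1}s_j$, where $i,j$ are independent and uniform in
$\{1,\dots,m\}$. Then $\lambda(\mu)=\Lambda^*\Lambda$ with
$\Lambda=\frac1m\sum_i\lambda(s_i)$, so $\lambda(\mu)$ is a positive contraction.
By \eqref{Edual} and the spectral theorem,
\[
\Big|\sum_{n=1}^Dp_n\sum_gF(f(g))\,\mu^{*n}(g)\Big|
\leq M\|p(\lambda(\mu))\|\leq M\max_{[0,1]}|p|.
\]
Among $2n$ independent uniform indices, a repetition occurs with probability at
most $2n^2/m$. When there is none, the corresponding product lies in $W_n$. Hence
the inner sum differs from $F(P(b^n))$ by at most $4Mn^2/m$. Now let $m\to\infty$.
\end{proof}

\begin{lemma}\label{Lcont}
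The function $F$ is continuous on $\{y\in\K:|y|<b\rho\}$.
\end{lemma}

\begin{proof}
Let $|y|<b\rho$ and $\epsilon>0$. On $[0,1]$, the function $t$ is a uniform limit
of polynomials divisible by $t^2$. So there is
$p(t)=t+\sum_{n=2}^Dp_nt^n$ with $\max_{[0,1]}|p|\leq\epsilon$. Choose a real
polynomial $R$ that vanishes at $0,b^2,\dots,b^D$ and has $R(b)=1$. Put
\[
P(t):=yt/b,\qquad P_1:=P+(y_1-y)R.
\]
Both belong to $\mathcal P$ if $y_1$ is close enough to $y$. They take the values
$y$ and $y_1$ at $b$, and they agree at $b^2,\dots,b^D$. Applying \eqref{Emoment}
to both and subtracting gives $|F(y_1)-F(y)|\leq2M\epsilon$.
\end{proof}

The next lemma turns asymptotic decay, with an arbitrary constant, into a bound on
the first term with a controlled constant.

\begin{lemma}\label{Lsupport}
Suppose that $a_1,a_2,\ldots\in\C$ satisfy
$|\sum_np_na_n|\leq M\max_{[0,1]}|p|$ for all polynomials
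$p(t)=\sum_{n\geq1}p_nt^n$. If $a_n=O(\beta^n)$ for some $0<\beta<1$, then
$|a_1|\leq M\beta$.
\end{lemma}

\begin{proof}
By the Hahn--Banach and Riesz theorems, $a_n=\int t^n\,d\nu(t)$ for a complex
measure $\nu$ on $[0,1]$ of total variation at most $M$. For $|z|>1$,
\[
\int\frac{t\,d\nu(t)}{z-t}=\sum_{n\geq1}a_nz^{-n}.
\]
The series converges for $|z|>\beta$. So the Cauchy transform of $t\,d\nu(t)$
extends holomorphically across $(\beta,1]$, and by Stieltjes inversion this
measure is carried by $[0,\beta]$. Thus $|a_1|\leq M\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
Let $d=\dim_\R\K$, identify $Q:=[-1,1]^d$ with a subset of $\K$, and put
$h:=\rho/4$. Let $\Pi_T$ be the space of complex polynomials of degree less than
$T$ in the $d$ real coordinates. We claim that for all $T\geq1$,
\begin{equation}\label{Eapprox}
\inf_{q\in\Pi_T}\ \max_{s\in Q}|F(hb^2s)-q(s)|\leq Mb^T.
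\end{equation}
By duality it suffices to show that $|\int F(hb^2s)\,d\sigma(s)|\leq Mb^T$ for
every complex measure $\sigma$ on $Q$ that annihilates $\Pi_T$ and has total
variation at most $1$. Fix such a measure.

We first smooth $F$ multiplicatively. Let $\chi$ be a smooth probability density
on $\K$ supported in $\{w:|w|\leq1,\ |w-1|\leq\frac12\}$, and define
\[
F_\chi(y):=\int_\K F(wy)\chi(w)\,dw,\qquad|y|<b\rho.
\]
If $P\in\mathcal P$ and $|w|\leq1$, then $wP\in\mathcal P$. Hence $F_\chi$
satisfies \eqref{Emoment} with the same constant $M$. For $|y|<b\rho/2$ and
$|z|\leq\frac12$,
\[
F_\chi(y(1+z))=|1+z|^{-d}\int_\K F(vy)\,\chi\Big(\frac v{1+z}\Big)\,dv.
\]
So this function of $z$ is smooth, and its derivatives of order $T$ are bounded
uniformly in $y$.

Now fix $y\in\K$ with $0<|y|<\rho/2$. For $s\in Q$ the polynomial
$P_s(t):=yt+hst^2$ belongs to $\mathcal P$. Put
\[
a_n:=\int_QF_\chi(P_s(b^n))\,d\sigma(s)
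=\int_QF_\chi\Big(yb^n\Big(1+\frac{hb^n}{y}\,s\Big)\Big)\,d\sigma(s).
\]
For large $n$, Taylor's theorem shows that the integrand differs from an element
of $\Pi_T$ by $O(b^{nT})$. Thus $a_n=O(b^{nT})$, with a constant that may depend
on $\chi$, $y$ and $T$. Integrating \eqref{Emoment} against $\sigma$ shows that
Lemma~\ref{Lsupport} applies to $(a_n)$. It gives
\[
\Big|\int_QF_\chi(yb+hb^2s)\,d\sigma(s)\Big|\leq Mb^T,
\]
a bound that does not depend on $\chi$ or $y$. Let the support of $\chi$ shrink to
$\{1\}$, and let $y\to0$. By Lemma~\ref{Lcont} we obtain \eqref{Eapprox}.

We finish with Bernstein's argument. Let $q_T\in\Pi_T$ attain the infimum in
\eqref{Eapprox}. Then $|q_{T+1}-q_T|\leq2Mb^T$ on $Q$. Choose $\tau>1$ with
$b\tau^d<1$, and let $\mathcal E\subseteq\C$ be the region bounded by the ellipse
with foci $\pm1$ whose semiaxes have sum $\tau$. Bernstein's inequality, applied
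in each variable, gives $|q_{T+1}-q_T|\leq2M(b\tau^d)^T$ on $\mathcal E^d$. So
$q_T$ converges uniformly on $\mathcal E^d$ to a holomorphic extension of
$s\mapsto F(hb^2s)$. Hence $F$ is real-analytic near $0$.
\end{proof}

\section{Proof of Theorem~\ref{TB}}\label{SB}

We derive two consequences of the absence of chains. The first is that large
finite sets grow quickly under multiplication. The second is that the displacement
of a vector can be reduced at the cost of passing to a proportionally smaller set.
The theorem follows by alternating the two.

We start with the classical case, in which Riesz products provide the chains.

\begin{lemma}\label{Lfinite}
If $G$ has no chains, then every element of $G$ has finite order, and the finite
subgroups of $G$ have bounded order.
\end{lemma}

\begin{proof}
Suppose that the abelian subgroups of $G$ are not of bounded finite order. We
claim that for each $m$ there are commuting elements $s_1,\dots,s_m\neq e$ such
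that distinct tuples $(t_1,\dots,t_m)$ with $t_i\in\{e,s_i,s_i^{-1}\}$ have
distinct products. If some $g$ has order greater than $3^{m+1}$, possibly
infinite, take $s_i=g^{3^i}$. Otherwise the orders of elements are bounded. A
large enough abelian subgroup then contains $(\Z/p\Z)^m$ for some prime $p$, and
we take a basis.

The functions $w_i:=\one_{\{e\}}+\frac12\one_{\{s_i,s_i^{-1}\}}$ have nonnegative
Fourier transforms on the abelian group generated by the $s_i$. So
$u:=w_1*\cdots*w_m$ is positive definite on that group, and its extension by zero
is positive definite on $G$. We have $u(e)=1$, and $u(w)=4^{-n}$ on every
$n$-word. Thus $G$ has $\frac14$-chains, contrary to the hypothesis.

Hence all abelian subgroups have order at most some integer $a$. Let $H$ be a
finite subgroup. The primes dividing $|H|$ are at most $a$. In a finite $p$-group,
a maximal abelian normal subgroup is its own centralizer. So each Sylow subgroup
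of $H$ has order at most $a\cdot a!$, and $|H|$ is bounded.
\end{proof}

A \emph{$K$-approximate group} is a finite symmetric set $A\ni e$ such that
$A^2\subseteq ZA$ for a symmetric set $Z$ with $|Z|\leq K$. We need the following
part of the structure theorem for such sets.

\begin{theorem}[Breuillard--Green--Tao {\cite[Theorem~1.6]{BGT}}]\label{BGT}
For each $K$ there is $C(K)$ such that every $K$-approximate group in a group $G$
is covered by $C(K)$ left cosets of a subgroup $G_0$, where $G_0$ has a finite
normal subgroup with finitely generated nilpotent quotient.
\end{theorem}

\begin{lemma}\label{Lgrowth}
Suppose that $G$ has no chains. For each $K\geq1$ there is $N$ such that
$|Y^5|\geq K|Y|$ for all finite symmetric sets $Y\ni e$ with $|Y|\geq N$.
\end{lemma}

\begin{proof}
Suppose that $|Y^5|<K|Y|$. Choose a maximal $Z\subseteq Y^4$ for which the sets
$zY$, $z\in Z$, are pairwise disjoint. Then $|Z|\leq K$ and $Y^4\subseteq ZY^2$.
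Replacing $Z$ by $Z\cup Z^{-1}$, we see that $Y^2$ is a $2K$-approximate group.
Let $G_0$ be as in Theorem~\ref{BGT}. A finitely generated nilpotent torsion group
is finite. So Lemma~\ref{Lfinite} shows first that $G_0$ is finite, and then that
its order is bounded in terms of $G$. Thus $|Y|\leq C(2K)|G_0|$ is bounded in
terms of $G$ and $K$.
\end{proof}

The next lemma is the key step. Without chains, a positive definite function
cannot distinguish $1$-words from $2$-words on a suitable sublist of any long
list.

\begin{lemma}\label{Lramsey}
Suppose that $G$ has no chains. For all $m\geq4$ and $\epsilon>0$ there is $L$
with the following property. For every positive definite $u\in A(G)$ with
$u(e)=1$, and all $s_1,\dots,s_L\in G$, there are an $m$-element set
$J\subseteq\{1,\dots,L\}$ and a number $c$ such that $|u(w)-c|<\epsilon$ for all
$1$-words and all $2$-words $w$ in $(s_j)_{j\in J}$.
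\end{lemma}

\begin{proof}
Suppose not. For each $L$, choose a counterexample
$u_L=\langle\lambda(\cdot)\xi_L,\xi_L\rangle$ and $s_{L,1},\dots,s_{L,L}$. Put
$s_{L,i}=e$ for $i>L$. Fix a nonprincipal ultrafilter $\mathcal U$ on the positive
integers. In the Hilbert space ultrapower of $\ell^2(G)$, let $\xi$ be the unit
vector $(\xi_L)_L$, and let $U_i$ be the unitary operator $(\lambda(s_{L,i}))_L$.

Let $\mathcal H$ be the closed span of the orbit of $\xi$ under the group
generated by the $U_i$. This space is separable and invariant. So along a
subsequence of indices, $U_i$ converges on $\mathcal H$ in the weak operator
topology to a contraction $V$. Put $T:=V^*V$.

We claim that for all $\zeta\in\mathcal H$, $k\geq2$ and $\delta>0$, there is a
$k$-element set $J$ of indices such that
\begin{equation}\label{Ewords}
\big|\langle U_{j_1}^*U_{j_2}\cdots U_{j_{2n-1}}^*U_{j_{2n}}\zeta,\zeta\rangle
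-\langle T^n\zeta,\zeta\rangle\big|<\delta
\end{equation}
whenever $j_1,\dots,j_{2n}\in J$ are distinct. Choose the elements of $J$ in
increasing order from the subsequence. At each stage, consider the finitely many
products $B,B'$ of at most $k$ factors taken from $V$, the $U_i$ already chosen,
and their adjoints. By weak convergence we can take the next index $j$ so large
that, for all these products,
\[
|\langle B(U_j-V)B'\zeta,\zeta\rangle|<\delta/k,\qquad
|\langle B(U_j^*-V^*)B'\zeta,\zeta\rangle|<\delta/k.
\]
In the product in \eqref{Ewords}, replace the operators $U_j$ by $V$ one at a
time, in decreasing order of $j$. Each of the at most $k$ replacements changes the
inner product by less than $\delta/k$. This proves the claim.

Suppose first that $T$ is a projection. Apply \eqref{Ewords} with $\zeta=\xi$,
$k=m$ and $\delta=\epsilon$, and put
$c:=\langle T\xi,\xi\rangle=\langle T^2\xi,\xi\rangle$. Only finitely many strict
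inequalities are involved. So for $\mathcal U$-almost every $L$, the set $J$
satisfies the conclusion of the lemma for $u_L$ and $s_{L,1},\dots,s_{L,L}$. This
contradicts their choice.

Hence $T$ is not a projection. Since $0\leq T\leq1$, its spectrum contains a point
$b\in(0,1)$. Given $k$ and $\delta$, choose a unit vector $\zeta\in\mathcal H$
with $\|(T^n-b^n)\zeta\|<\delta$ for $n\leq k$. Take $J$ as in \eqref{Ewords}, and
represent $\zeta$ by unit vectors $\zeta_L\in\ell^2(G)$. The function
$\operatorname{Re}\langle\lambda(\cdot)\zeta_L,\zeta_L\rangle$ has norm at most
$1$ in $A(G)$. For $\mathcal U$-almost every $L$, it is within $2\delta$ of $b^n$
on every $n$-word in $(s_{L,j})_{j\in J}$. So $G$ has $b$-chains, a contradiction.
\end{proof}

We say that a set $X\subseteq G$ \emph{moves $\xi$ by at most $r$} if
$\|\lambda(s)\xi-\xi\|\leq r$ for all $s\in X$. It is essential that the constants
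in the next lemma do not depend on $r$.

\begin{lemma}\label{Lcontract}
Suppose that $G$ has no chains. For each $\theta>0$ there are $L$ and
$\gamma\in(0,1)$ with the following property. Let $\xi\in\ell^2(G)$ be a real unit
vector, let $r>0$, and let $X$ be a finite set with $|X|\geq L$ that moves $\xi$
by at most $r$. Then there are a vector $\eta$ in the convex hull of
$\{\lambda(s)\xi:s\in X\}$, and a finite set $Y$ with $|Y|\geq\gamma|X|$, such
that $Y$ moves $\eta$ by at most $\theta r$.
\end{lemma}

\begin{proof}
Choose $m\geq2$ and $\epsilon>0$ with $256\epsilon+16/m\leq\theta^2$. Let
$L\geq2(m+1)$ be given by Lemma~\ref{Lramsey} for $m+2$ and $\epsilon$. Put
\[
f(g):=\langle\lambda(g)\xi,\xi\rangle=1-\tfrac12\|\lambda(g)\xi-\xi\|^2.
\]
If $w$ is a product of at most four elements of $X\cup X^{-1}$, then
$1-8r^2\leq f(w)\leq1$.

To work at the scale $r$, let $N:=\max\{1,\lfloor1/(16r^2)\rfloor\}$ and $u:=f^N$.
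This is a positive definite element of $A(G)$ with $u(e)=1$. For any two products
$w,w'$ as above,
\begin{equation}\label{Escale}
|f(w)-f(w')|\leq64r^2\,|u(w)-u(w')|.
\end{equation}
Indeed, if $r>\frac14$, then $N=1$ and this is clear. If $r\leq\frac14$, then
$N\geq1/(32r^2)$, and $t^{N-1}\geq1-8Nr^2\geq\frac12$ on $[1-8r^2,1]$. So the
derivative of $t^N$ is at least $1/(64r^2)$ on that interval.

Call an $(m+2)$-element subset of $X$ \emph{good} if $u$ is within $\epsilon$ of
one constant on all $1$-words and $2$-words in its elements. By
Lemma~\ref{Lramsey}, every $L$-element subset of $X$ contains a good set. By
double counting, the good sets form a proportion at least $\binom L{m+2}^{-1}$ of
all $(m+2)$-element subsets. Hence some $(m+1)$-element subset
$\{s_1,\dots,s_m,a_0\}$ is extended to a good set by at least
\[
\frac{|X|-m-1}{\binom L{m+2}}\geq\gamma|X|,\qquad
\gamma:=\frac1{2\binom L{m+2}},
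\]
elements $a\in X$. Let $Y$ consist of the corresponding elements $aa_0^{-1}$, and
put $\eta:=\frac1m\sum_{i=1}^m\lambda(s_i)\xi$. For $g=aa_0^{-1}\in Y$,
\[
\|\lambda(g)\eta-\eta\|^2=\frac2{m^2}\sum_{i,j=1}^m
\big(f(s_j^{-1}s_i)-f(s_j^{-1}a\,a_0^{-1}s_i)\big).
\]
If $i\neq j$, the two arguments are a $1$-word and a $2$-word in a good set, so
the term is at most $128\epsilon r^2$ by \eqref{Escale}. Each of the $m$ diagonal
terms is at most $8r^2$. Therefore
$\|\lambda(g)\eta-\eta\|^2\leq(256\epsilon+16/m)r^2\leq\theta^2r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
Suppose that $\kappa(G)>0$ and that $G$ has no chains.

\medskip\noindent\textit{Step 1: arbitrarily large sets move some real unit vector
by at most $\frac12$.}
Fix $0<c<\kappa(G)$. There are arbitrarily large finite sets $S$ with
$\|\lambda(\one_S)\|>c|S|$. For such a set, choose nonnegative unit vectors
$\xi,\zeta\in\ell^2(G)$ with
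$\sum_{s\in S}\langle\lambda(s)\xi,\zeta\rangle>c|S|$. Each term is at most $1$,
so the set
\[
X:=\{s\in S:\langle\lambda(s)\xi,\zeta\rangle\geq c/2\}
\]
has at least $c|S|/2$ elements. Apply Lemma~\ref{Lcontract} with $r=2$ and
$\theta=c/8$. The resulting vector satisfies
$\|\eta\|\geq\langle\eta,\zeta\rangle\geq c/2$, and $Y$ moves it by at most $c/4$.
So $Y$ moves $\eta/\|\eta\|$ by at most $\frac12$, and $|Y|\to\infty$ as
$|S|\to\infty$.

\medskip\noindent\textit{Step 2: the displacement can be halved without losing
size.}
From now on, let $L$ and $\gamma$ be given by Lemma~\ref{Lcontract} for
$\theta=1/20$. By Lemmas~\ref{Lfinite} and \ref{Lgrowth}, we can choose $R\geq L$
such that:
\begin{itemize}
\item[(i)] every finite subgroup of $G$ has order less than $R$;
\item[(ii)] $|Y^5|\geq|Y|/\gamma$ for all finite symmetric $Y\ni e$ with
$|Y|\geq\gamma R$.
\end{itemize}
Put $r_k:=2^{-k-1}$. We construct real unit vectors $\xi_k$ and finite sets $X_k$,
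for $k\geq0$, such that
\[
|X_k|\geq R,\qquad X_k\text{ moves $\xi_k$ by at most }r_k,\qquad
\|\xi_{k+1}-\xi_k\|\leq2r_k.
\]
Step~1 provides $\xi_0$ and $X_0$. Given $\xi_k$ and $X_k$, take $\eta$ and $Y$
from Lemma~\ref{Lcontract}. We may enlarge $Y$ to $Y\cup Y^{-1}\cup\{e\}$, since
this does not increase the displacement. Set
\[
X_{k+1}:=Y^5,\qquad\xi_{k+1}:=\eta/\|\eta\|.
\]
By (ii), $|X_{k+1}|\geq|Y|/\gamma\geq R$. By convexity
$\|\eta-\xi_k\|\leq r_k\leq\frac12$, so $\|\eta\|\geq\frac12$ and
$\|\xi_{k+1}-\xi_k\|\leq2r_k$. Finally, $X_{k+1}$ moves $\xi_{k+1}$ by at most
$2\cdot5\cdot r_k/20=r_{k+1}$.

\medskip\noindent\textit{Step 3: passing to the limit.}
The vectors $\xi_k$ converge to a unit vector $\xi_\infty\in\ell^2(G)$, with
$\|\xi_k-\xi_\infty\|\leq4r_k$. So $X_k$ moves $\xi_\infty$ by at most $9r_k$.
Coefficients of $\lambda$ vanish at infinity, so only finitely many elements of
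$G$ move $\xi_\infty$ by at most $1$. It follows that the stabilizer of
$\xi_\infty$ is a finite subgroup, and that it contains $X_k$ for large $k$. Its
order is then at least $R$, contradicting (i).
\end{proof}

\section{Proof of Theorem~\ref{TC}}\label{SC}

When $\kappa(G)=0$, the functions in the unit ball of $A(G)$ tend to zero at a
uniform rate.

\begin{lemma}\label{Llevel}
Suppose that $\kappa(G)=0$. For each $\tau>0$ there is $N(\tau)\geq1$ such that
$|\{g:|f(g)|\geq\tau\}|\leq N(\tau)$ for all $f\in A(G)$ with $\|f\|\leq1$.
\end{lemma}

\begin{proof}
Choose $N(\tau)\geq1$ so that $\|\lambda(\one_S)\|<\tau|S|$ for all finite $S$
with $|S|>N(\tau)$. The set $E:=\{g:|f(g)|\geq\tau\}$ is finite. Let
$x:=\overline f/|f|$ on $E$, and $x:=0$ elsewhere. By \eqref{Edual},
\[
\tau|E|\leq\sum_gf(g)x(g)\leq\|\lambda(x)\|\leq\|\lambda(\one_E)\|.
\]
Hence $|E|\leq N(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
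For $k\geq0$ and $2^{-k-1}<t\leq2^{-k}$, define $\omega(t):=2^{-k}/N(2^{-k-1})$.
Put $\omega(0):=0$. If $\|f\|\leq1$, then Lemma~\ref{Llevel} gives
\[
\sum_g\omega(|f(g)|)\leq\sum_{k\geq0}2^{-k}=2.
\]
Let $F$ be as in the theorem, and let $f\in A(G)$ take values in $I$. Write
$f=f_1+f_2$ as in Remark~\ref{Reasy}, with $\|f_2\|\leq1$ so small that
$|F\circ f_2|\leq\omega\circ|f_2|$. Then $F\circ f_2\in\ell^1(G)\subseteq A(G)$.
Since $F\circ f$ differs from $F\circ f_2$ at finitely many points, it also
belongs to $A(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CD}]
The implication $(1)\Rightarrow(2)$ is clear, and $(3)\Rightarrow(4)$ is
Theorem~\ref{TB}. The implication $(4)\Rightarrow(1)$ follows from
Theorem~\ref{TA} and Remark~\ref{Reasy}.

For $(2)\Rightarrow(3)$, suppose that $\kappa(G)=0$. Let $F(y):=\omega(|y|)$ if
$|y|$ is a rational number in $(0,1]$, and $F(y):=0$ otherwise. This function
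operates by Theorem~\ref{TC}, and it is discontinuous at every small $y\neq0$.

Finally, if $S$ is a finite subset of an amenable subgroup of $G$, then
$\|\lambda(\one_S)\|=|S|$ by Kesten's criterion \cite{Kesten}. So $\kappa(G)=1$
whenever $G$ has an infinite amenable subgroup.
\end{proof}

Corollary~\ref{CD} holds for every infinite discrete group, but we have not
computed $\kappa(G)$ for groups whose abelian subgroups have bounded order, except
when there is an infinite amenable subgroup. In particular, this paper does not
construct an infinite group with $\kappa(G)=0$. By Lemma~\ref{Lfinite} and
Corollary~\ref{CD}, such a group has finite exponent, finite subgroups of bounded
order, and no infinite amenable subgroup. We also leave open whether $\kappa(G)$
can lie strictly between $0$ and $1$.

\end{document}
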